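\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}

\title{A Short Proof of the Kearns--Saul Inequality\\
and of the Concentration of the Missing Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The missing mass of a sample is the total probability of the symbols that it
fails to contain. We give a short, self-contained proof of Berend and
Kontorovich's bounds on its two tails, with the same constants, and of the
Kearns--Saul inequality on which their work rests. That inequality comes down
to the fact that $\tanh(s)/s$ decreases for $s>0$. The passage from Bernoulli
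variables to the missing mass needs only a resampling argument and a one-line
estimate for each tail.
\end{abstract}

\section{Introduction}

Let
\[
\psi_p(t)=\log\left[(1-p)e^{-tp}+pe^{t(1-p)}\right],
\qquad p\in[0,1],\ t\in\R,
\]
be the cumulant generating function of a centered Bernoulli variable.
Hoeffding's inequality \cite{H} is built on the bound $\psi_p(t)\le t^2/8$,
which follows from
\begin{equation}
\label{eq:second}
\psi_p(0)=\psi_p'(0)=0,
\qquad
\psi_p''(t)=r(1-r),
\quad\text{where}\quad
r=\frac{pe^t}{1-p+pe^t}.
\end{equation}
The coefficient $1/8$ is wasteful when $p$ is near $0$ or $1$. Kearns and Saul
\cite{KS} found the best coefficient for each $p$:
\begin{equation}
\label{eq:ks}
\psi_p(t)\le\frac{L(p)}{4}\,t^2,
\qquad\text{where}\quad
L(p)=\frac{1-2p}{\log((1-p)/p)}.
\end{equation}
Here $L(0)=L(1)=0$ and $L(1/2)=1/2$, by continuity.

Kearns and Saul only sketched a proof. Berend and Kontorovich \cite{BK} gave a
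complete one: they substitute $t=2s\log((1-p)/p)$, differentiate twice in $p$,
and recognize the resulting expression as a square. Schlemm \cite{Sch} proved
that $g(t)=\psi_p(t)/t^2$ is unimodal, by studying the inflection points of
$t^3g'(t)$. Raginsky and Sason \cite{RS} deduce \eqref{eq:ks} by duality from
the refined Pinsker inequality of \cite{OW}, and Marchal and Arbel \cite{MA}
reach it through a differential equation for the Beta distribution. The same
constant is obtained in \cite{BHT,BM} and already occurs in
\cite[Theorem~1]{H}; see \cite{KC} for a recent account.

A well-known use of \eqref{eq:ks} concerns the missing mass. Draw $n\ge1$
independent points from a distribution $(p_1,p_2,\ldots)$ on $\N$, and let
$\xi_j$ be the indicator of the event that none of them equals $j$. Then
$\E\xi_j=q_j:=(1-p_j)^n$, and the \emph{missing mass} is
\[
U_n=\sum_{j\in\N}p_j\xi_j .
\]
Its tails were shown to be subgaussian by McAllester and Schapire \cite{MS},
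and the constants were improved by McAllester and Ortiz \cite{MO} and then in
\cite{BK}. Ben-Hamou, Boucheron and Ohannessian \cite{BBO} give a compact
derivation of the upper tail bound, which quotes both \eqref{eq:ks} and the
theory of negative association \cite{DR}. Skorski \cite{Sk} avoids
\eqref{eq:ks}, but keeps negative association and leaves the constant in the
distribution-free bound $e^{-\Omega(n\eps^2)}$ unspecified.

This note proves all three theorems of \cite{BK}, namely \eqref{eq:ks} and the
two tail bounds, from elementary calculus and Markov's inequality.

\section{Main results}

The inequality \eqref{eq:ks} is Theorem~\ref{thm:ks} below. If $p$ is written
in terms of its log-odds, $\psi_p$ becomes the gap between $\log\cosh$ and one
of its tangent lines, and a single comparison of integrands bounds this gap.
The proof uses no second derivative and no information about the critical
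points of $g$. The maximizer $2\log((1-p)/p)$, which the arguments of
\cite{BK,Sch} need to know in advance, comes out as the equality case.

The tail bounds hold for every distribution, every $n\ge1$ and every $\eps>0$.
The first is due to McAllester and Ortiz and was reproved in \cite{BK}.

\begin{theorem}
\label{thm:upper}
\[
\P(U_n>\E U_n+\eps)\le e^{-n\eps^2}.
\]
\end{theorem}

The second is due to Berend and Kontorovich.

\begin{theorem}
\label{thm:lower}
\[
\P(U_n<\E U_n-\eps)\le e^{-C_0n\eps^2/4},
\qquad\text{where}\quad
C_0=\inf_{0<x<1/2}\frac{2}{x(1-x)\log(1/x)}\approx7.6821.
\]
\end{theorem}

As in \cite{MO,BK,BBO}, we reduce both theorems to bounds of the form
$\psi_q(t)\le t^2/(C\log(1/q))$. In \cite{BK}, the bound for the upper tail
takes a further convexity argument. The one for the lower tail takes
\eqref{eq:ks}, a separately proved refinement of it, a split into $q<1/2$ and
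$q>1/2$, and a power series expansion. Lemma~\ref{lem:scalar} replaces each of
these arguments by one displayed line, and shows that Theorem~\ref{thm:lower}
does not depend on \eqref{eq:ks} at all. A direct coupling takes the place of
negative association.

Several ingredients are borrowed, and we prove each where it is used.
Lemma~\ref{lem:cosh} is the quadratic bound of Jaakkola and Jordan \cite{JJ}
from variational logistic regression. We have not seen it used to prove
\eqref{eq:ks}, although the deduction is short enough to have been noticed
before. The integral in Lemma~\ref{lem:scalar}(a) is the classical formula for
the logarithmic mean. Controlling a lower tail through the tilted variance
\eqref{eq:second} is the Gibbs variance idea of \cite{MO}; the step that yields
$C_0$ is to move the logarithm, too, to the tilted parameter.
Lemma~\ref{lem:product} is a known consequence of negative association
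\cite{DR,MO}, and the coupling in its proof is the standard one for occupancy
problems \cite{BHJ}.

\section{Proofs}

Put
\[
\tau(s)=\frac{\tanh s}{s}=\int_0^1\frac{dv}{\cosh^2(sv)},
\qquad \tau(0)=1.
\]
The integral shows that $\tau$ is even and strictly decreasing on $[0,\infty)$.

\begin{lemma}
\label{lem:cosh}
For all $a,y\in\R$,
\[
\log\cosh y-\log\cosh a
=\int_{|a|}^{|y|}s\,\tau(s)\,ds
\le\tau(a)\,\frac{y^2-a^2}{2}.
\]
\end{lemma}

\begin{proof}
The identity holds because $\log\cosh s$ is even and has derivative $s\tau(s)$.
Replacing $\tau(s)$ by $\tau(a)$ raises the integrand where $s>|a|$ and lowers
it where $s<|a|$. The oriented integral therefore does not decrease, whichever
endpoint is the larger.
\end{proof}

The Kearns--Saul inequality is this lemma after a change of variables.

\begin{theorem}
\label{thm:ks}
For all $p\in[0,1]$ and $t\in\R$,
\[
(1-p)e^{-tp}+pe^{t(1-p)}
\le\exp\left(\frac{1-2p}{4\log((1-p)/p)}\,t^2\right).
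\]
\end{theorem}

\begin{proof}
Both sides equal $1$ if $p\in\{0,1\}$. Otherwise put $u=t/2$ and
$a=\frac12\log\frac{p}{1-p}$, so that
\[
p=\frac{e^{a}}{2\cosh a},\qquad
1-p=\frac{e^{-a}}{2\cosh a},\qquad
2p-1=\tanh a=a\tau(a),\qquad
L(p)=\frac{\tau(a)}{2}.
\]
The left-hand side is $e^{-u(2p-1)}\left[(1-p)e^{-u}+pe^{u}\right]$. Taking
logarithms and applying Lemma~\ref{lem:cosh},
\[
\psi_p(t)
=\log\frac{\cosh(a+u)}{\cosh a}-ua\tau(a)
\le\tau(a)\left[\frac{(a+u)^2-a^2}{2}-ua\right]
=\frac{L(p)}{4}\,t^2 .
\qedhere
\]
\end{proof}

\noindent{\bf Remark:} For $0<p<1$, equality holds exactly when $|a+u|=|a|$,
that is, at $t=0$ and at $t=2\log((1-p)/p)$.

\medskip
Next come the two estimates that supply the constants in
Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\begin{lemma}
\label{lem:scalar}
Let $0<q<1$. Then:
\begin{itemize}
\item[(a)] $\displaystyle\psi_q(t)\le\frac{t^2}{4\log(1/q)}$ for all $t\in\R$;
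\item[(b)] $\displaystyle\psi_q(t)\le\frac{t^2}{C_0\log(1/q)}$ for all $t\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Combine Theorem~\ref{thm:ks} with
\[
L(q)=\int_0^1q^s(1-q)^{1-s}\,ds\le\int_0^\infty q^s\,ds=\frac{1}{\log(1/q)}.
\]

(b) For $t\le0$, the tilted parameter $r=qe^t/(1-q+qe^t)$ is at most $q$.
Hence, by \eqref{eq:second},
\[
\psi_q''(t)\log(1/q)\le r(1-r)\log(1/r)\le2/C_0 .
\]
The last step is the definition of $C_0$, which covers all $r\in(0,1)$ because
replacing $r$ by $\min(r,1-r)$ can only increase the middle term. Now integrate
twice, using $\psi_q(0)=\psi_q'(0)=0$.
\end{proof}

It remains to handle the dependence among the $\xi_j$. If some $p_j$ equals
$1$, then $U_n=0$ almost surely and both theorems are trivial. We therefore
assume that $p_j<1$ for all $j$.

\begin{lemma}
\label{lem:product}
For all $\lam\in\R$,
\[
\log\E e^{\lam(U_n-\E U_n)}\le\sum_{j\in\N}\psi_{q_j}(\lam p_j).
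\]
\end{lemma}

\begin{proof}
Let $S_j=\sum_{i\le j}p_i\xi_i$, with $S_0=0$. Fix $j$, and put
$Z=e^{\lam S_{j-1}}$ and $b=e^{\lam p_j}-1$. Redraw each sample point that
equals $j$, independently, until it differs from $j$. The new sample has the
law of the original one conditioned on $\xi_j=1$. Every $i\ne j$ that was seen
is still seen, so $S_{j-1}$ has not increased. Since $b$ has the sign of
$\lam$, it follows that $b\,\E[Z\mid\xi_j=1]\le b\,\E Z$. Thus
\[
\E e^{\lam S_j}
=\E[Z(1+b\xi_j)]
\le(1+bq_j)\,\E Z
=\E e^{\lam p_j\xi_j}\;\E e^{\lam S_{j-1}}.
\]
By induction, $\log\E e^{\lam(S_j-\E S_j)}\le\sum_{i\le j}\psi_{q_i}(\lam p_i)$.
As $0\le S_j\le1$, bounded convergence allows us to let $j\to\infty$.
\end{proof}

\noindent{\bf Remark:} The arXiv version of \cite{BK} states this step as a
comparison of tail probabilities with those of $U_n'=\sum_jp_j\xi_j'$, where
the $\xi_j'$ are independent and distributed as the $\xi_j$. That form can
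fail: for $n=2$ and $p_1=p_2=1/2$, one has $\P(U_n\ge1/2)=1/2$ but
$\P(U_n'\ge1/2)=7/16$. The theorems are unaffected, since only exponential
moments are needed.

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:lower}]
Take $C=4$ and $\lam=Cn\eps/2$ for the upper tail, and $C=C_0$ and
$\lam=-Cn\eps/2$ for the lower tail. Since $\log(1/q_j)\ge np_j$,
Lemmas~\ref{lem:product} and~\ref{lem:scalar} give
\[
\log\E e^{\lam(U_n-\E U_n)}
\le\sum_{j:\,p_j>0}\frac{\lam^2p_j^2}{C\log(1/q_j)}
\le\frac{\lam^2}{Cn}\sum_jp_j
=\frac{\lam^2}{Cn}.
\]
By Markov's inequality, the tail in question has probability at most
\[
\exp\left(\frac{\lam^2}{Cn}-|\lam|\eps\right)=e^{-Cn\eps^2/4}.
\qedhere
\]
\end{proof}

\noindent{\bf Remark:} Stopping the second integral in the proof of
Lemma~\ref{lem:scalar}(a) at $s=1$ gives $L(q)\le(1-q)/\log(1/q)$. Since
$\sum_jp_j(1-q_j)=1-\E U_n$, the same argument then improves the bound in
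Theorem~\ref{thm:upper} to $\exp\left(-n\eps^2/(1-\E U_n)\right)$.

\end{document}
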